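\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quantum unique ergodicity on $\GL_2(\Q_p)$]
{A short proof of quantum unique ergodicity for the principal series on $\GL_2(\Q_p)$}
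\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nelson's arithmetic quantum unique
ergodicity theorem for the principal series on compact quotients of
$\GL_2(\Q_p)$. It covers every prime $p$, every central character,
and all unit vectors in the representations concerned.

The proof uses neither the Einsiedler--Lindenstrauss measure
classification nor the theory of trilinear forms. In place of the
first, we apply Hecke amplification to Borel sets built from the
conditional measures of a quantum limit, and obtain unipotent
invariance by counting these sets. In place of the second, we show
that each observable is diagonal in an explicit basis of wave packets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a prime $p$, a definite quaternion algebra $B$ over $\Q$ with an
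isomorphism $B\otimes\Q_p\cong\Mat_2(\Q_p)$, and a maximal order
$R\subset B$. Set $\Gamma:=R[1/p]^\times$. The quotient
$\mathbf{X}:=\Gamma\backslash\GL_2(\Q_p)$ is compact, and we call its
invariant probability measure \emph{uniform}. The \emph{mass} of a
unit vector $\varphi\in L^2(\mathbf{X})$ is the probability measure
$\mu_\varphi(\Psi):=\int\Psi|\varphi|^2$. A sequence of masses
\emph{equidistributes} if it tends weakly to the uniform measure.

Call a positive integer $n$ \emph{good} if it is coprime to
$p\disc B$. For such $n$, the Hecke operator $T_n$ is given by
\[
T_n\varphi(g):=\sum_{\alpha\in H_n/\Gamma}\varphi(\alpha^{-1}g),
\qquad
H_n:=\{\alpha\in R[1/p]:\nr(\alpha)\in np^{\Z}\}.
\]
By an \emph{automorphic representation} we mean a space of locally
constant functions on $\mathbf{X}$ that is irreducible under right
translation and on which $T_\ell$ acts by a scalar for each good prime
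$\ell$.

For integers $m\leq m'$, let $K_{m..m'}$ be the unit group of the order
$\left(\begin{smallmatrix}\Z_p&p^{-m}\Z_p\\p^{m'}\Z_p&\Z_p\end{smallmatrix}\right)$,
and set $\mathbf{Y}_{m..m'}:=\mathbf{X}/K_{m..m'}$. If $\pm1$ are the
only torsion elements of $\Gamma$, then $\mathbf{Y}_{m..m'}$ is the set
of non-backtracking paths $x_m\to\dots\to x_{m'}$ in a finite
$(p+1)$-regular multigraph, and the uniform measure descends to the
normalized counting measure. A \emph{newvector} on
$\mathbf{Y}_{m..m'}$ is a function that generates an automorphic
representation and is orthogonal to all functions coming from proper
subintervals of $m..m'$.

Nelson proved the following $p$-adic analogue of Lindenstrauss's
theorem \cite{Lin} on the arithmetic quantum unique ergodicity
conjecture of Rudnick--Sarnak \cite{RS}.

\begin{theorem}[Main result; {\cite[Thm 7]{Nel}}]\label{thm:main}
For $N$ in a sequence tending to $\infty$, let $\varphi_N$ be a unit
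newvector on $\mathbf{Y}_{-N..N}$ that generates a principal series
representation. Then for each fixed $n\geq0$, the pushforward of
$\mu_{\varphi_N}$ to $\mathbf{Y}_{-n..n}$ tends to the uniform measure.
\end{theorem}

The proof in \cite{Nel} has a dynamical half and a local half. The
first verifies Hecke recurrence and positive entropy for limits of
microlocal lifts, and then appeals to a measure classification theorem
of Einsiedler--Lindenstrauss \cite{EL08}, which rests on the low
entropy method. The second passes from microlocal lifts to newvectors
using the uniqueness of trilinear forms and a stationary phase
analysis of Rankin--Selberg integrals. We replace both halves by
direct arguments, which are given in full.

\subsection{Main result; general form}
Write $\chi_1\boxplus\chi_2$ for the normalized principal series, and
$c(\cdot)$ for the conductor exponent of a character or representation.

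\begin{theorem}[Equidistribution of arbitrary vectors]\label{thm:general}
Let $\pi\cong\chi_1\boxplus\chi_2$ run through a sequence of
automorphic representations with $c(\chi_1/\chi_2)\to\infty$, and let
$\varphi\in\pi$ be any unit vector. Then $\mu_\varphi$ equidistributes.
\end{theorem}

This implies Theorem \ref{thm:main}. Indeed, $\varphi_N$ is invariant
under the scalars $\Z_p^\times$ and $p^{\Z}$, so it generates some
$\pi\cong\chi\boxplus\chi^{-1}$. By Casselman \cite{Cas}, the
$K_{-N..N}$-fixed vectors of $\pi$ are spanned by vectors coming from
the subintervals $m..m+c(\pi)$ of $-N..N$. As $\varphi_N$ is new, we
get $2N=c(\pi)=2c(\chi)$, and so $c(\chi^2)\geq N-1$ for large $N$.

Theorem \ref{thm:general} also contains \cite[Thm 17]{Nel}, on
newvectors of any support and central character: the hypothesis
$C(\overline{\pi}\times\pi)\to\infty$ made there is equivalent to
$c(\chi_1/\chi_2)\to\infty$. It applies equally to the microlocal lifts
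of \cite[Thm 27]{Nel}. The extension to all vectors can also be
obtained from \cite[Thm 29]{Nel}, the triple product formula and the
local bounds of \cite{Nel25}, so our contribution is the proof.

\subsection{A reduction and some notation}\label{sec:notation}
The central character of an automorphic representation $\pi$ is a
character of $\Q_p^\times/p^{\Z}\cong\Z_p^\times$ that is trivial on
$\pm1$, the kernel of squaring. It therefore equals $\eta^{-2}$ for
some character $\eta$ of that group. Since $\det\Gamma\subseteq p^{\Z}$,
the function $\eta\circ\det$ is defined on $\mathbf{X}$. Multiplication
by it carries $\pi$ to an automorphic representation with trivial
central character, and changes neither the masses nor $\chi_1/\chi_2$.
We thus work from now on with
\[
G:=\PGL_2(\Q_p),\qquad X:=\Gamma\backslash G,\qquad gf(x):=f(xg).
\]
Let $K$ and $K(m)$, for $m\geq1$, be the images in $G$ of
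$\GL_2(\Z_p)$ and $1+p^m\Mat_2(\Z_p)$. Put
\[
u(s):=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad
u'(s):=\begin{pmatrix}1&0\\s&1\end{pmatrix},\quad
a(y):=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad
\ba:=a(p),
\]
so that $\ba^{-1}u(s)\ba=u(s/p)$. Put $U:=u(\Q_p)$ and $U_0:=u(\Z_p)$.
The group $U$ acts freely on $X$, because $B$ has no nonzero nilpotent
elements.

In $G$, the inverse of $\alpha\in H_n$ is its quaternionic conjugate.
Hence $T_nf(x)$ is the sum of $f$ over the finite multiset
$T_n(x):=\{\Gamma\alpha g:\alpha\in\Gamma\backslash H_n\}$, where
$x=\Gamma g$. It is classical (see \cite{Eic,Vig}) that for good $n,n'$
these operators are self-adjoint on $L^2(X)$ and satisfy
\begin{equation}\label{eq:hecke}
T_nT_{n'}=\sum_{d\mid(n,n')}d\,T_{nn'/d^2}.
\end{equation}
We write $x\sim y$ if $y\in T_n(x)$ for some good $n$. Right
translation preserves this relation.

\subsection{Unipotent invariance of quantum limits}
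A \emph{quantum limit} is a weak limit of masses of unit vectors in
$L^2(X)$, each of which is an eigenfunction of $T_\ell$ for all good
primes $\ell$. The heart of the paper is the following.

\begin{theorem}[Unipotent invariance]\label{thm:rigidity}
Every $\ba$-invariant quantum limit is $U$-invariant.
\end{theorem}

The idea is this. Amplification shows that a tube of width $p^{-k}$
about a piece of a diagonal orbit has measure $O(p^{-k/5})$. The only
property of the tube that it uses is that each point has few Hecke
neighbors in it. The same bound therefore holds for any Borel set in
which points $x\sim y$ always share a tube, however many tubes the set
meets. Now points $x\sim y$ have the same conditional measure along
$U_0$. If that measure is not Haar, it determines the position of a
point in its $U_0$-orbit modulo $p$, and this prevents nearby points
$x\sim y$ from separating under $\ba$. We can then cover a fixed
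positive amount of mass by $O(p^{k/10})$ sets of the above kind, which
is absurd for large $k$.

To deduce Theorem \ref{thm:general}, we show that it suffices to treat
certain explicit wave packets. Up to translation, each limit of their
masses is invariant under $\ba$ or under $U$.

\subsection{Further remarks}

\begin{remark}[Sources of the ideas]
The closest precedent for our proof of Theorem \ref{thm:rigidity} is
the work of Einsiedler--Lindenstrauss on higher rank diagonal actions
\cite[\S1.5]{EL23}. They obtain unipotent invariance by carrying out a
Diophantine positive entropy argument conditionally on the leafwise
measures. We use the same principle for a single diagonal element,
with amplification in place of their quantitative recurrence. The idea
that conditional measures without translation symmetry locate a point
goes back to Rudolph \cite{Rud}.

Lemma \ref{lem:conditional} is a form of the product structure of
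leafwise measures (\cite{EK}, \cite[\S6]{Lin}), proved here by Hopf's
argument. The estimates of \S\ref{sec:amplification} follow
Iwaniec--Sarnak \cite{IS}, Bourgain--Lindenstrauss \cite{BL} and
Silberman--Venkatesh \cite{SV}; the case of one $p$-adic tube is in
\cite[\S4]{Nel}. Lemma \ref{lem:horocycle} is a $p$-adic version of a
theorem of Furstenberg \cite{Fur}. Our wave packets of frequency zero
are Nelson's microlocal lifts, and Lemma \ref{lem:locality} is an
argument in the style of Mackey theory. For the general microlocal
picture, see \cite{NV}.
\end{remark}

\begin{remark}[What is assumed]
Besides the facts recalled above, we use the existence of conditional
measures, Lusin's theorem, Chebyshev's lower bound for the number of
primes, the divisor bound for ideals of given norm in a quadratic
field, and the basic description of the principal series in
\S\ref{sec:model}. No entropy theory, ergodic theorem, recurrence or
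Ramanujan bound is needed. Like \cite{Nel}, we obtain no rate of
convergence and do not treat supercuspidal representations.
\end{remark}

\subsection*{Organization of this paper}
Sections \ref{sec:conditional} and \ref{sec:amplification} supply the
two inputs to Theorem \ref{thm:rigidity}, which is proved in
\S\ref{sec:invariance}. Section \ref{sec:local} is local and
independent of these. Theorem \ref{thm:general} is deduced in
\S\ref{sec:completion}.

\section{Conditional measures}\label{sec:conditional}
Our goal here is to compare conditional measures at points $x\sim y$.

\subsection{Generalities}
Let $U_0$ act freely and continuously on a compact metrizable space
$Y$, and let $\rho$ be a finite Borel measure on $Y$. A
\emph{disintegration} of $\rho$ is a Borel family $(\nu_y)_{y\in Y}$ of
probability measures on $\Z_p$ such that
\begin{equation}\label{eq:shift}
\nu_{yu(s)}(S)=\nu_y(S+s)
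\end{equation}
for all $y\in Y$, $s\in\Z_p$ and Borel $S\subseteq\Z_p$, and such that
for all bounded Borel $f$,
\begin{equation}\label{eq:disint}
\rho(f)=\rho(Pf),\qquad\text{where } Pf(y):=\int f(yu(s))\,d\nu_y(s).
\end{equation}
These conditions say that the $\nu_y$ are the conditional measures of
$\rho$ on the $U_0$-orbits, written in the coordinate $s$. So a
disintegration exists, and any two agree $\rho$-almost everywhere
\cite[Thm 5.14]{EW}. Two properties are immediate from
\eqref{eq:disint}.
\begin{enumerate}
\item[(a)] If $h\geq0$ is bounded, Borel and $U_0$-invariant, then a
disintegration of $\rho$ is also one of $h\rho$, since $P(hf)=hPf$.
\item[(b)] The constant family of Haar measures disintegrates $\rho$
if and only if $\rho$ is $U_0$-invariant.
\end{enumerate}

\subsection{Hecke invariance}

\begin{lemma}[Conditional measures along Hecke orbits]\label{lem:conditional}
Let $\mu$ be a probability measure on $X$ that is $\ba$-invariant but
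not $U$-invariant, and let $(\nu_x)$ disintegrate it. There is an
$\ba$-invariant Borel set $\Omega\subseteq X$ with $\mu(\Omega)>0$ such that
\begin{enumerate}
\item[(i)] $\nu_x$ is not the Haar measure for any $x\in\Omega$;
\item[(ii)] $\nu_x=\nu_y$ whenever $x,y\in\Omega$ and $x\sim y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the set of $x$ for which $\nu_x$ is Haar. If $\mu(W)=1$,
then $\mu$ is invariant under $U_0$, hence under
$\bigcup_j\ba^{-j}U_0\ba^j=U$. So $\mu(W)<1$. By \eqref{eq:shift}, (a)
and (b), both $W$ and $\mu|_W$ are $U_0$-invariant. Therefore $W\ba$
and $\mu|_{W\ba}$ are invariant under $\ba^{-1}U_0\ba\supseteq U_0$. By
(a), (b) and uniqueness, $\nu_x$ is Haar for almost every $x\in W\ba$.
As $\mu(W\ba)=\mu(W)$, the sets $W\ba$ and $W$ agree up to a null set.

Now fix a good $n$ and $\alpha\in H_n$. The group
$\Gamma_\alpha:=\Gamma\cap\alpha^{-1}\Gamma\alpha$ has finite index in
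both $\Gamma$ and $\alpha^{-1}\Gamma\alpha$. On
$Y:=\Gamma_\alpha\backslash G$ we thus have two finite $G$-equivariant
covering maps to $X$,
\begin{equation}\label{eq:covers}
q_1(\Gamma_\alpha g):=\Gamma g,\qquad
q_2(\Gamma_\alpha g):=\Gamma\alpha g.
\end{equation}
Define $\ba$-invariant measures $\mu_1,\mu_2$ on $Y$ by
$\mu_i(f):=\int\sum_{q_i(z)=x}f(z)\,d\mu(x)$. Summation over fibers
commutes with right translation, so $(\nu_{q_i(z)})_{z\in Y}$
disintegrates $\mu_i$.

Put $\rho:=\mu_1+\mu_2$. The density $h_i:=d\mu_i/d\rho\in[0,1]$ is
$\ba$-invariant almost everywhere. Given $\eps>0$, choose $r$ and a
$K(r)$-invariant function $f$ within $\eps$ of $h_i$ in $L^1(\rho)$.
Then $z\mapsto f(z\ba^{-r})$ is $U_0$-invariant, and is also within
$\eps$ of $h_i$. Passing to an almost everywhere convergent sequence of
such functions, we see that $h_i$ has a $U_0$-invariant Borel
representative.

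By (a), a disintegration $(\tilde\nu_z)$ of $\rho$ therefore
disintegrates both $\mu_i$. By uniqueness, $\tilde\nu_z=\nu_{q_i(z)}$
outside a $\mu_i$-null set, and the image of that set under $q_i$ is
$\mu$-null. Let $Z_\alpha\subset X$ be the union of the two images. If
neither $\Gamma g$ nor $\Gamma\alpha g$ lies in $Z_\alpha$, then
\[
\nu_{\Gamma g}=\tilde\nu_{\Gamma_\alpha g}=\nu_{\Gamma\alpha g}.
\]
Take for $\Omega$ the complement of all $\ba^{\Z}$-translates of $W$
and of the countably many $Z_\alpha$. Its measure is $1-\mu(W)>0$.
\end{proof}

\section{Amplification}\label{sec:amplification}
We next bound the mass of any set with few Hecke returns. For
$k\geq1$, let $D_k\subset G$ be the image of the group of matrices in
$\GL_2(\Z_p)$ that are diagonal modulo $p^k$. It is a compact open
subgroup.

\begin{definition}
A Borel set $E\subseteq X$ is \emph{$k$-thin} if $y\in xD_k$ for all
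$x,y\in E$ with $x\sim y$.
\end{definition}

\begin{theorem}[Thin sets have small mass]\label{thm:thin}
If $\mu$ is a quantum limit and $E$ is $k$-thin, then
$\mu(E)\ll p^{-k/5}$. The implied constant depends only on $p$ and $B$.
\end{theorem}

We first deduce this from the following count, in which $\tau$ is the
divisor function.

\begin{lemma}[Returns to a tube]\label{lem:returns}
For $x\in X$ and good $n<p^k/2$, at most $6\tau(n)$ elements of the
multiset $T_n(x)$ lie in $xD_k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
We may assume that $k$ is large and, by inner regularity, that $E$ is
compact. The set
\[
\{(x,y):y\in T_n(x)\text{ for some good }n<p^k/2,\text{ and }y\notin xD_k\}
\]
is compact: it is a closed subset of a finite union of images of maps
$(q_1,q_2)$ as in \eqref{eq:covers}. It misses $E\times E$, so it also
misses $E'\times E'$ for $E':=EK(r)$ with $r$ large. By Lemma
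\ref{lem:returns}, we have $T_n1_{E'}\leq6\tau(n)$ on $E'$ for all good
$n<p^k/2$. Since $E'$ is open and closed, it suffices to show that
$\mu_\varphi(E')\ll p^{-k/5}$ for every unit Hecke eigenfunction
$\varphi$.

Put $f:=1_{E'}\varphi$, so that
$\langle f,\varphi\rangle=\|f\|^2=\mu_\varphi(E')$. We have
$2|f(x)f(y)|\leq|f(x)|^21_{E'}(y)+1_{E'}(x)|f(y)|^2$. As $T_n$ is
self-adjoint, it follows that for good $n<p^k/2$,
\begin{equation}\label{eq:schur}
|\langle T_nf,f\rangle|\leq\langle|f|^2,T_n1_{E'}\rangle\leq6\tau(n)\|f\|^2.
\end{equation}

Let $L$ be the number of good primes $\ell$ with $\ell^4<p^k/2$.
Chebyshev's bound gives $L\gg p^{k/5}$. Write
$T_n\varphi=\sqrt n\,\lambda(n)\varphi$, with $\lambda(n)$ real. By
\eqref{eq:hecke} we have $\lambda(\ell)^2-\lambda(\ell^2)=1$, so for
each of these primes we may select $n\in\{\ell,\ell^2\}$ with
$|\lambda(n)|\geq1/2$. Let $\mathcal N$ be the set of the $L$ selected
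integers, and put
\[
T:=\sum_{n\in\mathcal N}\operatorname{sgn}(\lambda(n))\,n^{-1/2}\,T_n.
\]
This operator is self-adjoint and its eigenvalue on $\varphi$ is at
least $L/2$. Hence
\[
\tfrac12L\|f\|^2\leq\langle Tf,\varphi\rangle\leq\|Tf\|.
\]
Now expand $\|Tf\|^2=\langle T^2f,f\rangle$ by \eqref{eq:hecke}. Each
index $nn'/d^2$ that occurs is less than $p^k/2$ and has at most $9$
divisors. By \eqref{eq:schur},
\[
\|Tf\|^2\leq54\|f\|^2\sum_{n,n'\in\mathcal N}\ \sum_{d\mid(n,n')}\frac{d}{\sqrt{nn'}}.
\]
The terms with $n=n'$ add up to at most $2L$. Distinct elements of
$\mathcal N$ are coprime, so the other terms add up to at most
$(\sum_{i\leq L}i^{-1/2})^2\leq4L$. Comparing the two bounds for
$\|Tf\|$ gives $\|f\|^2\ll1/L\ll p^{-k/5}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:returns}]
Write $x=\Gamma g$. Since $p\in\Gamma$, each coset in
$\Gamma\backslash H_n$ to be counted has a representative $\alpha$ for
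which $g^{-1}\alpha g$ lies in $\GL_2(\Z_p)$ and is diagonal modulo
$p^k$. Then $\nr(\alpha)=n$ and $\tr(\alpha)\in\Z[1/p]\cap\Z_p=\Z$.

Given two such elements, put $\beta:=\alpha\alpha'-\alpha'\alpha$. The
matrix $g^{-1}\beta g$ vanishes modulo $p^k$, so
$\nr(\beta)\in\Z[1/p]\cap p^{2k}\Z_p=p^{2k}\Z$. As $B$ is definite,
$\sqrt{\nr}$ is a multiplicative Euclidean norm, so
$\nr(\beta)\leq4n^2<p^{2k}$. Thus $\beta=0$. Our representatives are
therefore integers of norm $n$ in a single imaginary quadratic field.
That field has at most $\tau(n)$ integral ideals of norm $n$ and at
most $6$ units.
\end{proof}

\section{Unipotent invariance}\label{sec:invariance}
We now combine the last two sections, and then determine the
$U$-invariant measures that we shall meet.

\subsection{Proof of Theorem \ref{thm:rigidity}}
Suppose that $\mu$ is an $\ba$-invariant quantum limit that is not
$U$-invariant. Take $(\nu_x)$ and $\Omega$ as in Lemma
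\ref{lem:conditional}.

\emph{Choice of parameters.}
Since $U_0$ acts freely and $X\times\Z_p^\times$ is compact, there is
$m_0$ such that
\begin{equation}\label{eq:free}
xu(s)\notin xK(m_0)\qquad\text{for all }x\in X,\ s\in\Z_p^\times.
\end{equation}
Put $Q:=\#X/K(m_0)$, and fix $\delta\in(0,1)$ so small that
$\delta^{-4\delta}(1+Q\delta)^2\leq p^{1/10}$. By Lusin's theorem,
there is a compact set $C\subseteq\Omega$ with
$\mu(\Omega\setminus C)\leq\delta\mu(\Omega)$ on which $x\mapsto\nu_x$
is weakly continuous. We claim that for some $m\geq m_0$,
\begin{equation}\label{eq:separate}
x,y\in C,\quad y\in xu(\Z_p^\times)K(m)\quad\Longrightarrow\quad\nu_x\neq\nu_y.
\end{equation}
If not, compactness yields $x\in C$ and $s\in\Z_p^\times$ with
$\nu_{xu(s)}=\nu_x$. By \eqref{eq:shift}, the measure $\nu_x$ is then
invariant under the dense subgroup $s\Z$ of $\Z_p$. So it is Haar,
contrary to Lemma \ref{lem:conditional}(i).

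\emph{A coloring.}
Define the \emph{letter} of $x\in X$ to be the symbol $*$ if $x\in C$,
and the cell $xK(m_0)$ otherwise. Let $k\geq1$. The \emph{color} of
$x\in\Omega$ consists of the cell $xK(m)$ together with the word formed
by the letters of $x,x\ba,\dots,x\ba^{2k-1}$.

On average over $\Omega$, this word has at most $2\delta k$ letters
other than $*$. By Markov's inequality, it has at most $4\delta k$ such
letters on a set of measure at least $\mu(\Omega)/2$. The number of
words with that property is
\[
\sum_{i\leq4\delta k}\binom{2k}{i}Q^i
\leq\delta^{-4\delta k}(1+Q\delta)^{2k}\leq p^{k/10}.
\]
Hence some color class $E\subseteq\Omega$ satisfies
\begin{equation}\label{eq:big}
\mu(E)\geq\frac{\mu(\Omega)}{2\,\#X/K(m)}\,p^{-k/10}.
\end{equation}

\emph{The set $E\ba^k$ is $k$-thin.}
Let $x,y\in E$ with $x\sim y$. As they have the same color, $y=xg$ for
some $g\in1+p^m\Mat_2(\Z_p)$. For $j\geq0$ we have
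\[
y\ba^j=x\ba^jg_j,\qquad
g_j:=\ba^{-j}g\ba^j=
\begin{pmatrix}g_{11}&p^{-j}g_{12}\\p^jg_{21}&g_{22}\end{pmatrix}.
\]
Suppose that $j:=\ord(g_{12})$ is less than $2k$. Then
$g_j\in u(\Z_p^\times)K(m)$. By \eqref{eq:free}, the points $x\ba^j$
and $y\ba^j$ lie in different $K(m_0)$-cells. They have the same
letter, so that letter is $*$ and both lie in $C$. Now
\eqref{eq:separate} gives $\nu_{x\ba^j}\neq\nu_{y\ba^j}$. This
contradicts Lemma \ref{lem:conditional}(ii), since $x\ba^j\sim y\ba^j$.
Therefore $p^{2k}\mid g_{12}$, and so $g_k\in D_k$, as claimed.

Theorem \ref{thm:thin} now gives $\mu(E)=\mu(E\ba^k)\ll p^{-k/5}$.
Since $m$ does not depend on $k$, this contradicts \eqref{eq:big} for
large $k$. \qed

\subsection{Measures invariant under $U$}

\begin{lemma}[Unique ergodicity]\label{lem:horocycle}
Let $\mu$ be a $U$-invariant probability measure on $X$. Suppose that
$\mu(\eta)=0$ for each nontrivial character $\eta$ of $G$ that is
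trivial on $\Gamma$. Then $\mu$ is uniform.
\end{lemma}

\begin{proof}
The elements $u(s)$ and $u'(s)$ generate the image $G^+$ of
$\SL_2(\Q_p)$, and $G/G^+$ is finite abelian. So the $G^+$-invariant
functions on $X$ are spanned by the characters trivial on $\Gamma$. Let
$V_m$ be the finite-dimensional space of $K(m)$-invariant functions
orthogonal to all of these. We must show that $\mu$ vanishes on $V_m$
for each $m$.

For $f\in V_m$, let $Sf\in V_m$ be the average of $\ba f$ over $K(m)$.
Suppose that $Sf=\lambda f$ with $|\lambda|\geq1$. Averaging is an
orthogonal projection and $\|\ba f\|=\|f\|$, so $\ba f=\lambda f$. Then
$f$ is fixed by $\ba^jK(m)\ba^{-j}$ for all $j\in\Z$, hence by $G^+$,
and so $f=0$. It follows that $S^j\to0$ on $V_m$.

The group $K(m)$ is the product of $u(p^m\Z_p)$ and its lower
triangular subgroup, and the latter fixes $\ba f$. So $Sf$ is an
average of $U$-translates of $\ba f$. As $\ba$ normalizes $U$, the
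function $\ba^{-j}S^jf$ is an average of $U$-translates of $f$. Thus
$|\mu(f)|=|\mu(\ba^{-j}S^jf)|\leq\|S^jf\|_\infty\to0$.
\end{proof}

\section{Local study of wave packets}\label{sec:local}
Throughout this section, $\pi=\chi\boxplus\chi^{-1}$ is unitary and
$N:=c(\chi^2)\geq2$. We diagonalize all operators on $\pi$ that commute
with $K(m)$, for $m\leq N/2$.

\subsection{Principal series representations}\label{sec:model}
We use the following standard facts \cite[\S\S4.5--4.6]{Bump}. Since
$\chi^2$ is ramified, $\pi$ is irreducible and $\chi$ is unitary. The
isomorphism class of $\pi$ determines the set $\{\chi,\chi^{-1}\}$. One
may realize $\pi$ on the locally constant functions $F$ of nonzero row
vectors $z\in\Q_p^2$ that satisfy $F(yz)=\chi(y)^{-2}|y|^{-1}F(z)$ for
$y\in\Q_p^\times$. The action and the invariant norm are
\[
gF(z)=\chi(\det g)\,|\det g|^{1/2}F(zg),\qquad
\|F\|^2=\int_{\Q_p}|F(x,1)|^2\,dx,
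\]
where $\Z_p$ has volume one.

A \emph{disc of level $j\geq1$} is a fiber of
$\mathbb P^1(\Q_p)\to\mathbb P^1(\Z/p^j)$. The vectors lying over it
form a cone $\Q_p^\times(z+p^j\Z_p^2)$ with $z\in\Z_p^2$ primitive. The
group $K$ permutes the discs of level $j$ transitively. One of them is
$\{[x:1]:x\in p^j\Z_p\}$.

\subsection{Explicit formulas}
Fix a character $\psi$ of $\Q_p$ with kernel $\Z_p$.

\begin{definition}[Wave packets]
For $\xi\in\Q_p$ and $j\geq1$, let $v_{\xi,j}\in\pi$ be the unit vector
with $v_{\xi,j}(x,1)=p^{j/2}\psi(\xi x)1_{p^j\Z_p}(x)$.
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:dilate}
a(y)v_{\xi,j}=\chi(y)\,v_{y\xi,\,j-\ord(y)}\qquad(j>\ord(y)).
\end{equation}
On the group $\{|w|\leq p^{-N/2}\}$, the map $w\mapsto\chi(1+w)^{-2}$
is an additive character. It thus equals $\psi(\theta w)$ for some
$\theta$ with $|\theta|=p^N$. We then have
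\begin{equation}\label{eq:shear}
u(s)v_{\xi,j}=v_{\xi+\theta s,\,j}
\qquad\text{if }|s|\leq p^{j-N/2}\text{ and }|s\xi|\leq p^{2j}.
\end{equation}
Indeed, $u(s)$ preserves the disc supporting $v_{\xi,j}$, and for
$x\in p^j\Z_p$,
\[
u(s)v_{\xi,j}(x,1)
=p^{j/2}\chi(1+sx)^{-2}\,\psi\Big(\frac{\xi x}{1+sx}\Big)
=p^{j/2}\psi(\theta sx)\,\psi(\xi x).
\]

\subsection{Operators commuting with $K(m)$}
Define $M(\xi)$ by $p^{M(\xi)}:=\max(p^N,|\xi|)$.

\begin{theorem}[Diagonalization]\label{thm:local}
Let $1\leq m\leq N/2$, and let $A:\pi\to\pi$ be a linear map commuting
with $K(m)$.
\begin{enumerate}
\item[(I)] For each $\xi\in\Q_p$ there is a scalar $t(\xi)$ such that
$Av_{\xi',j}=t(\xi)v_{\xi',j}$ whenever $m\leq j\leq M(\xi)-m$ and
$|\xi'-\xi|\leq p^{M(\xi)-m}$.
\item[(II)] The space $\pi$ is spanned by an orthonormal family of
eigenvectors of $A$, each of the form $\kappa v_{\xi,m}$ with
$\kappa\in K$ and $\xi\in\Q_p$.
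\end{enumerate}
\end{theorem}

The key point is the following.

\begin{lemma}[Locality]\label{lem:locality}
Such an operator $A$ commutes with multiplication by any function on
$\mathbb P^1(\Z/p^{N-m})$.
\end{lemma}

\begin{proof}
It suffices to show that $\langle AF,F'\rangle=0$ when $F$ and $F'$ are
supported over different discs of level $N-m$. After cutting both along
discs of a large level $r$, we may assume that $F$ is supported on
$\Q_p^\times(z+p^r\Z_p^2)$ and constant on $z+p^r\Z_p^2$, and likewise
for $F'$ and $z'$. Here $z,z'$ are primitive and
$\ord\det(z,z')\leq N-m-1$.

Choose $y\in1+p^{N-1}\Z_p$ with $\chi(y)^2\neq1$, and define a matrix
$h$ by
\[
wh:=w+(y-1)\frac{\det(w,z')}{\det(z,z')}\,z\qquad(w\in\Q_p^2).
\]
Then $h\in1+p^m\Mat_2(\Z_p)$, $zh=yz$, $z'h=z'$ and $\det h=y$. So $h$
maps $z+p^r\Z_p^2$ onto $y(z+p^r\Z_p^2)$ and preserves $z'+p^r\Z_p^2$.
It follows that $hF=\chi(y)^{-1}F$ and $hF'=\chi(y)F'$. Therefore
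\[
\langle AF,F'\rangle=\langle AhF,hF'\rangle=\chi(y)^{-2}\langle AF,F'\rangle,
\]
and this inner product vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Since $m\leq N-m$, Lemma \ref{lem:locality} shows that $A$ preserves
the vectors supported over $\{[x:1]:x\in p^m\Z_p\}$. Identify these with
the locally constant functions on $p^m\Z_p$. The subgroup
$u'(p^m\Z_p)$ of $K(m)$ acts on them by translation. Hence $A$ is
diagonal in the basis of characters, say $Av_{\xi,m}=t(\xi)v_{\xi,m}$.
The same applies to $\kappa^{-1}A\kappa$ for $\kappa\in K$, because $K$
normalizes $K(m)$. Taking one $\kappa$ for each disc of level $m$
proves (II).

If $|\zeta|\leq p^{N-m}$, then on this space $A$ commutes with
multiplication by $\psi(\zeta x)$, again by Lemma \ref{lem:locality}.
So $t(\xi+\zeta)=t(\xi)$. By \eqref{eq:dilate}, we also have
$t(y\xi)=t(\xi)$ for $y\in1+p^m\Z_p$. Thus $t$ is constant on the ball
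of radius $p^{M(\xi)-m}$ about $\xi$. For $j\geq m$, the vector
$v_{\xi',j}$ is a linear combination of the $v_{\xi'',m}$ with
$|\xi''-\xi'|\leq p^j$. Under the hypotheses of (I), all such $\xi''$
lie in that ball, and (I) follows.
\end{proof}

\section{Completion of the proof}\label{sec:completion}
We prove Theorem \ref{thm:general}. By \S\ref{sec:notation}, we may
assume that $\pi\cong\chi\boxplus\chi^{-1}$ with
$N:=c(\chi^2)\to\infty$. Identify $\pi$ isometrically with the model of
\S\ref{sec:model}, and write $\mu_{\xi,j}$ for the mass of $v_{\xi,j}$
on $X$. The quantities $\varphi,\theta,\xi,j$ below vary along the
sequence. We shall use the identity
$\mu_{gv}(\Psi)=\mu_v(g^{-1}\Psi)$.

For a $K(m)$-invariant function $\Psi$ on $X$ and $v\in\pi$, let
$A_\Psi v$ be the orthogonal projection of $\Psi v$ to the closure of
$\pi$. It is fixed by some $K(r)$, and so lies in $\pi$, because the
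$K(r)$-fixed subspace of $\pi$ is finite-dimensional. The operator
$A_\Psi$ commutes with $K(m)$, and
$\mu_v(\Psi)=\langle A_\Psi v,v\rangle$ for unit vectors $v\in\pi$. For
fixed $\Psi$, Theorem \ref{thm:local} applies to $A_\Psi$ once $N$ is
large.

Suppose that the theorem fails. Then there are $\eps>0$, $m\geq1$ and a
$K(m)$-invariant $\Psi$ of mean zero such that
$|\mu_\varphi(\Psi)|\geq\eps$ along a subsequence. By Theorem
\ref{thm:local}(II), the number $\mu_\varphi(\Psi)$ is a convex
combination of numbers $\mu_{\xi,m}(\kappa^{-1}\Psi)$. There are only
finitely many functions $\kappa^{-1}\Psi$. After passing to a
subsequence and replacing $\Psi$ by one of them, we may thus choose
$\xi$ with $|\mu_{\xi,m}(\Psi)|\geq\eps$.

Put $j:=\lfloor2M(\xi)/3\rfloor$. Along a further subsequence,
$\mu_{\xi,j}$ tends to a probability measure $\mu$, and $\xi/\theta$
tends to some $s_0\in\Q_p\cup\{\infty\}$. Both $j$ and $M(\xi)-j$ tend
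to $\infty$. So Theorem \ref{thm:local}(I) gives $|\mu(\Psi)|\geq\eps$.
Applied to each fixed locally constant function, it also gives
\begin{equation}\label{eq:stable}
\mu_{\xi',j}\to\mu\qquad\text{whenever }|\xi'-\xi|=o(p^{M(\xi)}).
\end{equation}
For each fixed $s$, the conditions in \eqref{eq:shear} hold for large
$N$. We claim that $\mu$ is $U$-invariant.

\emph{Case $s_0=\infty$.}
For fixed $s$ we have $|\theta s|=o(|\xi|)$. By \eqref{eq:shear} and
\eqref{eq:stable}, the masses of $u(s)v_{\xi,j}$ also tend to $\mu$.
So $\mu$ is $u(s)$-invariant.

\emph{Case $s_0\in\Q_p$.}
Here $|\xi-\theta s_0|=o(p^N)$ and $M(\xi)=N+O(1)$. By
\eqref{eq:stable}, the masses of $v_{\theta s_0,j}=u(s_0)v_{0,j}$ tend
to $\mu$. Hence $\mu_{0,j}$ tends to a $U$-translate $\mu_0$ of $\mu$.
Since $N-j\to\infty$, Theorem \ref{thm:local}(I) at frequency zero
shows that $\mu_{0,j-1}\to\mu_0$ as well. But
$\ba v_{0,j}=\chi(p)v_{0,j-1}$ by \eqref{eq:dilate}, so $\mu_0$ is an
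$\ba$-invariant quantum limit. By Theorem \ref{thm:rigidity} it is
$U$-invariant, and therefore so is $\mu$.

Finally, a nontrivial character of $G$ that is trivial on $\Gamma$ has
the form $\eta=\eta_0\circ\det$ with $\eta_0\neq1$ quadratic. The space
$\eta\pi$ is isomorphic to $\chi\eta_0\boxplus\chi^{-1}\eta_0$. This is
isomorphic to $\pi$ only if $\eta_0=\chi^{-2}$, which is false for
large $N$. So $\eta\pi$ is then orthogonal to $\pi$, and $\mu(\eta)=0$.
By Lemma \ref{lem:horocycle}, the measure $\mu$ is uniform. This
contradicts $|\mu(\Psi)|\geq\eps$, and proves Theorems
\ref{thm:general} and \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BL}
J.~Bourgain and E.~Lindenstrauss.
Entropy of quantum limits.
{\em Comm. Math. Phys.}, 233:153--171, 2003.

\bibitem{Bump}
D.~Bump.
{\em Automorphic Forms and Representations}.
Cambridge University Press, 1997.

\bibitem{Cas}
W.~Casselman.
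On some results of Atkin and Lehner.
{\em Math. Ann.}, 201:301--314, 1973.

\bibitem{Eic}
M.~Eichler.
Zur Zahlentheorie der Quaternionen-Algebren.
{\em J. Reine Angew. Math.}, 195:127--151, 1955.

\bibitem{EK}
M.~Einsiedler and A.~Katok.
Invariant measures on $G/\Gamma$ for split simple Lie groups.
{\em Comm. Pure Appl. Math.}, 56:1184--1221, 2003.

\bibitem{EL08}
M.~Einsiedler and E.~Lindenstrauss.
On measures invariant under diagonalizable actions: the rank-one case
and the general low-entropy method.
{\em J. Mod. Dyn.}, 2:83--128, 2008.

\bibitem{EL23}
M.~Einsiedler and E.~Lindenstrauss.
Rigidity of non-maximal torus actions, unipotent quantitative
recurrence, and Diophantine approximations.
arXiv:2307.04163, 2023.

\bibitem{EW}
M.~Einsiedler and T.~Ward.
{\em Ergodic Theory with a View towards Number Theory}.
Graduate Texts in Mathematics 259, Springer, 2011.

\bibitem{Fur}
H.~Furstenberg.
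The unique ergodicity of the horocycle flow.
In {\em Recent Advances in Topological Dynamics}, Lecture Notes in
Mathematics 318, pages 95--115. Springer, 1973.

\bibitem{IS}
H.~Iwaniec and P.~Sarnak.
$L^\infty$ norms of eigenfunctions of arithmetic surfaces.
{\em Ann. of Math. (2)}, 141:301--320, 1995.

\bibitem{Lin}
E.~Lindenstrauss.
Invariant measures and arithmetic quantum unique ergodicity.
{\em Ann. of Math. (2)}, 163:165--219, 2006.

\bibitem{Nel}
P.~D. Nelson.
Microlocal lifts and quantum unique ergodicity on $\GL_2(\Q_p)$.
{\em Algebra Number Theory}, 12:2033--2064, 2018.
Numbering as in arXiv:1601.02528.

\bibitem{Nel25}
P.~D. Nelson.
Soft bounds for local triple products and the subconvexity-QUE
implication for $\GL_2$.
arXiv:2505.13256, 2025.

\bibitem{NV}
P.~D. Nelson and A.~Venkatesh.
The orbit method and analysis of automorphic forms.
{\em Acta Math.}, 226:1--209, 2021.

\bibitem{RS}
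Z.~Rudnick and P.~Sarnak.
The behaviour of eigenstates of arithmetic hyperbolic manifolds.
{\em Comm. Math. Phys.}, 161:195--213, 1994.

\bibitem{Rud}
D.~J. Rudolph.
$\times2$ and $\times3$ invariant measures and entropy.
{\em Ergodic Theory Dynam. Systems}, 10:395--406, 1990.

\bibitem{SV}
L.~Silberman and A.~Venkatesh.
Entropy bounds and quantum unique ergodicity for Hecke eigenfunctions
on division algebras.
arXiv:1606.02267, 2016.

\bibitem{Vig}
M.-F. Vign\'eras.
{\em Arithm\'etique des alg\`ebres de quaternions}.
Lecture Notes in Mathematics 800, Springer, 1980.

\end{thebibliography}
\end{document}
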